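\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\title{{\Large\textbf{Interval colorings of a graph without triangles:\\ a short proof of the Asratian--Kamalian bound}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Throughout, $G=(V(G),E(G))$ is a finite graph with at least one edge and with no loops or multiple edges. It need not be connected; vertices of different components are at distance $\infty$. When the edges of $G$ are colored by integers, $S(v)$ stands for the set of colors of the edges at a vertex $v$. If $v$ is not isolated, $m(v)$ stands for the greatest element of $S(v)$.

A proper edge coloring of $G$ is an \emph{interval $t$-coloring} if the colors that occur are exactly $1,\ldots,t$ and every set $S(v)$ consists of consecutive integers.

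This note gives a short proof of the main theorem of Asratian and Kamalian \cite[Theorem 1]{AK87} (see also \cite{AK94}), which bounds $t$ for connected graphs without triangles. Hud\'ak, Kardo\v{s}, Madaras and Vrbjarov\'a \cite{HKMV} extended that theorem to colorings that need not be proper, and Lin \cite{Lin} has obtained bounds for graphs without $K_{r+1}$. The idea of running through a sequence of vertices and counting their neighbors, one for each color, comes from \cite{AK87}. Our contribution is the rule that selects the sequence. It adapts the familiar greedy method of covering a segment by intervals, in which one takes the interval reaching farthest to the right. No earlier result is used in the proofs.

As in \cite{AK87}, we write $G\in\mathfrak{N}$ if $G$ has an interval $t$-coloring for some $t$, and then $W(G)$ is the largest such $t$.

\begin{Theorem}\label{main}
Every graph $G\in\mathfrak{N}$ without triangles satisfies $W(G)\leq|V(G)|-1$.
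\end{Theorem}

\begin{proof}
Fix an interval $t$-coloring of $G$. Take any vertex $x_1$ with $1\in S(x_1)$, and for $i=2,\ldots,t$ apply the following rule.
\begin{quote}
\emph{Among the vertices $v$ with $i\in S(v)$, let $x_i$ be one nearest to $x_{i-1}$. If several are nearest, take one with the greatest $m(v)$.}
\end{quote}
The rule stays at a vertex until its colors run out:
\begin{equation}\label{stay}
x_j=x_i\quad\text{whenever } i\leq j\leq m(x_i).
\end{equation}
Let $(x_i,y_i)$ be an edge of color $i$ at $x_i$. It suffices to show that the $t+1$ vertices $x_1,y_1,\ldots,y_t$ are distinct.

If $y_j=x_1$, then $j\leq m(x_1)$, and (\ref{stay}) gives $x_j=x_1=y_j$, which is impossible.

Suppose that $y_i=y_j=y$ with $i<j$, and put $k=m(x_i)+1$. The edges $(x_i,y)$ and $(x_j,y)$ have different colors, so $x_i\neq x_j$. Hence, by (\ref{stay}), $i<k\leq j$ and $x_{k-1}=x_i$. The interval $S(y)$ contains $i$ and $j$, so it contains $k$. Thus the color $k$ is absent at $x_i$ and present at its neighbor $y$. By the rule, $x_k$ is a neighbor of $x_i$ and $m(x_k)\geq m(y)\geq j$. Now (\ref{stay}) gives $x_j=x_k$, so $x_i,x_j,y$ form a triangle, a contradiction.
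\end{proof}

The bound is attained by every complete bipartite graph \cite{K89}: if the parts are $\{u_1,\ldots,u_a\}$ and $\{v_1,\ldots,v_b\}$, give the edge $(u_i,v_j)$ the color $i+j-1$.

For comparison, the proof in \cite{AK87} first needs a path along which the colors decrease from $W(G)$ to $1$. It finds one by means of a minimal counterexample, a lemma on connected graphs, and a separate argument for a bridge. It then passes to a shortest such path, makes a lexicographic choice among these, and excludes coincidences of vertices by several reroutings. The rule above replaces all of these steps. It compares the greatest colors at the neighbors rather than the colors of the edges leading to them, so that a repetition among the $y_i$ gives a triangle at once. When no neighbor has the next color, it simply moves farther away, so the existence of a path never has to be proved. The bound of \cite{Lin}, which for $r=2$ and even $|V(G)|$ equals $|V(G)|-1$, rests on a different method: edge counts in induced subgraphs and a comparison principle for a discrete potential. We know of no earlier use of the rule above in this problem, but we have not examined the proofs printed in \cite{AK94,HKMV}.

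The proof uses neither that $G$ is connected nor that the coloring is proper, so it also gives the extension from \cite{HKMV}. We record two more of its consequences.

\begin{Corollary}\label{forest}
Under any interval $t$-coloring, a graph without triangles contains a forest with exactly one edge of each color.
\end{Corollary}

\begin{proof}
We have seen that $y_j$ differs from $y_1,\ldots,y_{j-1}$. It also differs from each $x_i$ with $i\leq j$, for otherwise $j\leq m(x_i)$ and (\ref{stay}) gives $x_j=x_i=y_j$. So when the edges $(x_1,y_1),\ldots,(x_t,y_t)$ are added in this order, each brings a new vertex, and none closes a cycle.
\end{proof}

When triangles are allowed, Giaro, Kubale and Ma\l{}afiejski \cite{GKM} showed that $W(G)\leq2|V(G)|-4$ if $|V(G)|\geq3$, and Lin \cite{Lin} improved this by a logarithmic term. For colorings of connected graphs that need not be proper, Casselgren and Petrosyan \cite[Theorem 5.3]{CP} gave the bound $2|V(G)|-3$. The same rule yields the bound of \cite{GKM}, whether or not the coloring is proper.

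\begin{Proposition}\label{general}
Let $G$ have $n\geq3$ vertices, and let its edges be colored, not necessarily properly, so that the colors that occur are exactly $1,\ldots,t$ and every $S(v)$ consists of consecutive integers. Then $t\leq2n-4$.
\end{Proposition}

\begin{proof}
Choose $x_i$ and $y_i$ as before. The absence of triangles was used only in the last sentence of the proof of Theorem \ref{main}. So $x_1$ still does not occur in the list $y_1,\ldots,y_t$, and
\begin{equation}\label{repeat}
\text{if $y_i=y_j$ and $i<j$, then $x_j=x_{m(x_i)+1}$ and $m(x_j)\geq m(y_j)$.}
\end{equation}
In (\ref{repeat}) the index $i$ determines the edge $(x_j,y_j)$, and hence its color $j$. Therefore no vertex occurs in the list more than twice.

Put $X=\{x_1,\ldots,x_t\}$. If $y_j=x_l$, then $x_l\neq x_j$ and $j\leq m(x_l)$, so (\ref{stay}) excludes both $l\leq j$ and $j\leq l\leq m(x_j)$. Thus $m(y_j)\geq l>m(x_j)$. By (\ref{repeat}), a vertex of $X$ therefore occurs in the list at most once, and
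$$
t\leq2(n-|X|)+(|X|-1)=2n-|X|-1.
$$
This settles the case $|X|\geq3$. If $|X|=1$, all colors are present at $x_1$, and $t\leq n-1\leq2n-4$.

It remains to exclude the case $X=\{x_1,z\}$, $t=2n-3$. Here the count above is exact, so the chosen edges join $x_1$ to $z$ and join every other vertex to both $x_1$ and $z$. Hence $x_i=x_1$ for $n-1$ indices $i$, which by (\ref{stay}) are $1,\ldots,n-1$, and every vertex other than $x_1$ is an end of a chosen edge of color at least $n$. But then $S(y_1)\supseteq\{1,\ldots,n\}$, although $y_1$ has at most $n-1$ neighbors.
\end{proof}

\bigskip

\begin{center}
\textbf{Resume}
\end{center}

Asratian and Kamalian proved that an interval coloring of a connected graph $G$ without triangles has at most $|V(G)|-1$ colors. We reprove this (Theorem \ref{main}) by a single greedy rule, which assigns distinct vertices to the colors and leaves one vertex over. The argument needs neither connectedness nor properness. It also produces a forest containing every color (Corollary \ref{forest}) and the bound $2|V(G)|-4$ for arbitrary graphs with at least three vertices (Proposition \ref{general}).

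\end{document}
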